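\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\un}{\underline}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\D}{\mathsf{D}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\Ind}{\mathsf{Ind}}
\DeclareMathOperator{\Sur}{\mathsf{Sur}}
\DeclareMathOperator{\crs}{\mathsf{cr}}
\DeclareMathOperator{\hgt}{\mathsf{ht}}

\newtheorem{De}{Definition}[section]
\newtheorem{Th}[De]{Theorem}
\newtheorem{Pro}[De]{Proposition}
\newtheorem{Le}[De]{Lemma}
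\newtheorem{Co}[De]{Corollary}

\begin{document}

\centerline{\large\bf Andr\'e-Quillen homology via elementary abelian groups}

\bigskip\bigskip
{\footnotesize We find the permutation groups that are needed to express
Andr\'e-Quillen homology as relative homology of functors on finite pointed
sets, and the exact degree in which each of them is needed. They are the
elementary abelian groups acting freely.}

\bigskip
\noindent{\bf Keywords:} Andr\'e-Quillen homology, functor homology,
$\Gamma$-modules, partition complex.

\noindent{\bf AMS classification:} 13D03, 18G25, 55P91.
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}

Fix a commutative ring $K\neq0$, and write $\Gamma$ for the category of the
sets $[n]=\{0,\dots,n\}$, pointed at $0$. A $\Gamma$-module is a covariant
functor $F$ from $\Gamma$ to $K$-modules, and $\pi_0F$ is the cokernel of the
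map $F([2])\to F([1])$ given by the sum of the two projections minus the fold
map. A commutative $K$-algebra $A$ and an $A$-module $M$ determine Loday's
$\Gamma$-module $\cL(A,M)\colon[n]\mapsto M\ot A^{\ot n}$ \cite{L}. Every class
$\cG$ of subgroups of the symmetric groups defines relative derived functors
$\pi^{\cG}_*$ of $\pi_0$, for which exactness is tested on the invariants
$F([n])^H$, $H\in\cG$. Over a field the trivial groups lead to Gamma homology
\cite{PR}. Pirashvili \cite{P} proved that the class $\cY$ of all Young subgroups
leads to Andr\'e-Quillen homology,
$$\pi_*^{\cY}(\cL(A,M))\cong\D_*(A,M),$$
when $K$ is a field, or more generally when $A$ and $M$ are projective over $K$.
This was carried over to commutative monoids in \cite{KP}.

We determine which groups this isomorphism requires. Let $q=p^a$, and let
$E(q,m)\subset\Sigma_{qm}$ be the group $(\Z/p)^a$ acting freely with $m\geq1$
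orbits. Call it and its conjugates {\it basic} if $q=1$ or $p$ is not invertible
in $K$, and define its {\it height} by
$$\hgt(q,m)=m-1+a(2p-1).$$
Our main result, Theorem \ref{main}, holds for every $K$, every flat $A$ and
every $M$. It says that the basic groups alone give Andr\'e-Quillen homology.
More precisely, under a closure condition on $\cG$, the functors $\pi^{\cG}_i$
give $\D_i$ for all $i\leq d$ {\it if and only if} every basic group of height at
most $d+1$ is involved in $\cG$. Flatness cannot be weakened for Noetherian rings
(Proposition \ref{flat}).

In particular, the infinite category $\Gamma$ can be replaced in each degree by a
finite one. Let $N(i)$ be the largest number of letters of a basic group of
height at most $i$. Then Pirashvili's construction, carried out on
$[0],\dots,[n]$ only, gives $\D_i$ exactly when $n\geq N(i+1)$. Over $\mathbb Q$
one has $N(i)=i+1$, but in characteristic $p$ this number grows like
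$p^{i/(2p-1)}$. For $K=\Z$ and $i=0,1,\dots,12$ its values are
$$1,\ 2,\ 3,\ 4,\ 5,\ 6,\ 8,\ 10,\ 12,\ 16,\ 20,\ 24,\ 32.$$
We also obtain a natural complex computing $\D_*(A,M)$ whose $i$-th term is a
finite sum of tensor products of $M$ with divided powers of $A$, of total degree
at most $N(i)$. It replaces the Harrison complex, which fails in positive
characteristic \cite{B}, as does Barr's modification of it \cite{W,AKM}.

The proof uses partition complexes. Their relation to the Andr\'e-Quillen
homology of trivial square-zero extensions is due to Arone and Brantner
\cite{AB}, who computed this homology over $\mathbb F_p$, extending work of Goerss
\cite{G} for $p=2$. The step $2p-1$ in our heights is visible in their answers,
although we do not use these computations. The fact about fixed points in Lemma
\ref{detect}, and the idea of combining it with transfers and families of
subgroups, come from Arone, Dwyer and Lesh \cite{ADL}. The connectivity in Lemma
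\ref{J} goes back to Dold and Puppe \cite{DP}.

\section{Classes of groups and relative derived functors}

All complexes are chain complexes in degrees $\geq0$. A complex is
{\it $c$-connective} if its homology vanishes in degrees $<c$. We put
$\un n=\{1,\dots,n\}$. A group of permutations of any $n$-element set is regarded
as a subgroup of $\Sigma_n$, up to conjugacy. A partition $\la$ has sum $s(\la)$
and Young subgroup $\Sigma(\la)$, and the conjugates of $\Sigma(\la)$ are also
called Young subgroups. The partition with $m$ parts equal to $q$ is $(q^m)$.

A {\it class} is a set $\cG$ of subgroups of the groups $\Sigma_n$ which is closed
under conjugation and contains $\Sigma_0$ and $\Sigma_1$. We write $\cA$, $\cY$ and
$\cE$ for the classes of all groups, of Young subgroups and of basic groups
(together with $\Sigma_0$). Note that subgroups of basic groups are basic.

For $H\subset\Sigma_n$ let $\Gamma(H)$ be the $H$-coinvariants of
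$\Gamma^n=K[\Hom_\Gamma([n],-)]$, so that $\Hom(\Gamma(H),F)=F([n])^H$. A map of
complexes of $\Gamma$-modules is a {\it $\cG$-equivalence} if $\Hom(\Gamma(H),-)$
turns it into a quasi-isomorphism for every $H\in\cG$. A {\it $\cG$-resolution}
of a complex $X$ is a $\cG$-equivalence $Z\to X$ in which each $Z_i$ is a direct
sum of modules $\Gamma(H)$, $H\in\cG$. By the usual arguments such resolutions
exist and are functorial up to homotopy, and direct summands of the $\Gamma(H)$
may be used as well. We put
$$\pi^{\cG}_i(X)=H_i(\pi_0Z).$$
For $\cG=\cY$ these are the functors of \cite{P}. Lifting one resolution to
another gives a natural map $\pi_*^{\cG}\to\pi_*^{\cA}$.

We have $\Gamma^1=K\oplus U$ with $U([n])=K[\un n]$. The cross effects of $F$ are
the modules $\crs_SF=\Hom(U^{\ot S},F)$, for finite sets $S$. By \cite{PDK}, they
give an equivalence between $\Gamma$-modules and functors on the category of
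finite sets and surjections. One has
$$F([n])=\bigoplus_{S\subset\un n}\crs_SF,\qquad
\crs_S(U^{\ot n})=K[\Sur(\un n,S)],$$
\begin{equation}\label{tensor}
\crs_S(F\ot F')=\bigoplus_{T\cup T'=S}\crs_TF\ot\crs_{T'}F',
\end{equation}
and $\pi_0F$ is the cokernel of $\crs_2F\to\crs_1F$. For a $\Sigma_n$-module $N$,
let $\langle N\rangle$ be the $\Gamma$-module whose only cross effect is
$\crs_n=N$.

Put $U(H)=(U^{\ot n})_H$, so that $\Hom(U(H),F)=(\crs_nF)^H$. Then $\pi_0U(H)=0$
unless $n=1$. Expanding $(K\oplus U)^{\ot n}$ writes $\Gamma(H)$ as a sum of
modules $U(H')$, one for each $H$-orbit of subsets $T\subset\un n$, where $H'$ is
the group induced on $T$ by its stabilizer. In particular $U(H)$ is a summand of
$\Gamma(H)$. For $H=\Sigma(\la)$ we write $\Gamma(\la)$ and $U(\la)$.

A {\it section} of $H\subset\Sigma_n$ is the group induced by a subgroup
$L\subset H$ on a quotient $L$-set of an $L$-invariant subset of $\un n$. A group
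is {\it involved} in $\cG$ if it is a section of a member of $\cG$. Subgroups of
such a group are also involved in $\cG$.

\begin{Le}\label{stab}
The $\Sigma_k$-module $\crs_k\Gamma(H)$ is a permutation module whose stabilizers
are sections of $H$. If $H$ is a Young subgroup, they are Young subgroups.
\end{Le}

\pf A basis consists of the $H$-orbits of maps $f\colon\un n\to[k]$ whose image
contains $\un k$. The elements $x\in H$ with $fx\in\Sigma_kf$ form a subgroup. It
preserves $f^{-1}(\un k)$, and on the quotient $\un k$ it induces the stabilizer of
the orbit of $f$. If $H$ is a Young subgroup, this orbit is described by the
matrix counting the elements of each block in each fibre, and the stabilizer
consists of the permutations of equal columns. \qed

\begin{De}
{\rm A class $\cG$ is {\it admissible} if one of the following holds:

a) every basic group involved in $\cG$ belongs to $\cG$;

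b) $\cG\subset\cY$, and the corresponding set of partitions is closed under
splitting a part and under deleting a part.

\noindent We let $h(\cG)\in\{1,2,\dots,\infty\}$ be the least height of a basic
group not involved in $\cG$.}
\end{De}

Condition a) holds for all classes closed under sections and for all classes
containing $\cE$. The orbit partition of a section of $\Sigma(\la)$ arises from
$\la$ by splitting and deleting parts. So in case b) the group $E(q,m)$ is
involved in $\cG$ exactly when $\Sigma(q^m)\in\cG$.

\section{Complexes of permutation modules}

Let $G$ be a finite group. A {\it permutation complex} is a complex of
$K[G]$-modules in which each term has a basis permuted by $G$. Its
{\it stabilizers} are those of the basis elements. We say that a complex is
{\it $H$-contractible} if it has an $H$-equivariant contracting homotopy, and we
write $\simeq$ for equivariant homotopy equivalence.

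For a $G$-set $X$, let $Q(X)$ be the complex with $K[X^k]$ in degree $k\geq0$,
whose differential is the alternating sum of the maps omitting one coordinate.
Its term $K$ in degree $0$ is a subcomplex.

\begin{Le}\label{perm}
Let $N$ be a permutation complex and $N'$ any complex of $K[G]$-modules.

{\rm i)} If $N^H$ is acyclic for each stabilizer $H$ of $N$, then $N$ is
$G$-contractible.

{\rm ii)} If $N'$ is $H$-contractible for each stabilizer $H$ of $N$, then
$N\ot N'$ is $G$-contractible.

{\rm iii)} If $H$ fixes a point of $X$, then $Q(X)$ is $H$-contractible. Hence
$N\ot Q(X)$ is $G$-contractible if each stabilizer of $N$ fixes a point of $X$.

{\rm iv)} If $N'$ is $H$-contractible for the stabilizer $H$ of each point of $X$,
then $N'\to N'\ot Q(X)$ is an equivariant homotopy equivalence.
\end{Le}

\pf In i) the complexes $\Hom_G(N_k,N)$ are acyclic, so a contraction can be built
by induction on $k$. In ii), filter by the degree in $N$. The filtration is split
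in each degree, and its quotients $N_k\ot N'$ are sums of complexes induced from
contractible ones. Hence it splits as a filtration of complexes. For iii), insert
the fixed point as a first coordinate. For iv), apply ii) to $N=Q(X)/K$. \qed

We need two examples. For a finite set $S\neq\emptyset$ put $Q_S=Q(X)$, where $X$
is the set of proper nonempty subsets of $S$. Its stabilizers are Young subgroups,
which are proper in positive degrees, and it is $H$-contractible for every
intransitive $H$. For a partition $\la$ of $n$ with $r$ parts put
$$Q_\la=\Ind_{\Sigma(\la)}^{\Sigma_n}(Q_{\la_1}\ot\cdots\ot Q_{\la_r}),\qquad
K_\la=K[\Sigma_n/\Sigma(\la)].$$
The term of $Q_\la$ in degree $0$ is $K_\la$, and the others are sums of modules
$K_\mu$ where $\mu$ has more than $r$ parts.

Secondly, let $\cS$ be a set of subgroups of $\Sigma_n$, possibly empty, which is
closed under conjugation and subgroups. We write $Q(\cS)$ for $Q(X)$ with
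$X=\coprod_{H\in\cS}\Sigma_n/H$. A group fixes a point of this set exactly when it
belongs to $\cS$.

\begin{Le}\label{local}
Let $N$ be a permutation complex for $\Sigma_n$ whose stabilizers are Young
subgroups. If the fixed basis elements span a subcomplex $N'$, then
$N\ot Q_n\simeq N'\ot Q_n$.
\end{Le}

\pf The stabilizers of $N/N'$ are intransitive, so Lemma \ref{perm} iii) applies. \qed

\begin{Le}\label{J}
The complex $J_e=(Q_e)_{\Sigma_e}$ is $(2e-2)$-connective. For a prime $p$ one has
$H_{2p-2}(J_p)\cong K/p$.
\end{Le}

\pf Since $J_e$ consists of free modules, we may assume $K=\Z$. Let $V_j$ be the
reduced free simplicial abelian group on $\Delta^j/\partial\Delta^j$, and let $N$
be the chain complex of $V_j^{\ot e}$. Its fixed basis elements span the chain
complex of $V_j$, so $N\ot Q_e\simeq Q_e[j]$ by Lemma \ref{local}.

The quotient $(N\ot Q_e)/N$ is filtered by sums of complexes $N\ot K_\mu[k]$, with
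$k\geq1$ and $\mu$ having at least two parts. The coinvariants and the invariants
of $N\ot K_\mu$ are the chain complexes of $\bigotimes_iS^{\mu_i}V_j$ and
$\bigotimes_iD^{\mu_i}V_j$, where $S$ and $D$ denote symmetric and divided powers.
Each factor vanishes in degrees $<j$, so both products are $2j$-connective by the
Eilenberg-Zilber theorem. Therefore
$$H_i(J_e)\cong\pi_{i+j}S^eV_j,\qquad H_i(Q_e^{\Sigma_e})\cong\pi_{i+j}D^eV_j
\qquad\text{for } i<j.$$
The d\'ecalage isomorphisms \cite[I.4.3.2.1]{I} give
$\pi_kS^eV_{j+2}\cong\pi_{k-2e}D^eV_j$. Taking $j$ large, we obtain
$H_i(J_e)\cong H_{i-2e+2}(Q_e^{\Sigma_e})$. Finally, $H_0(Q_e^{\Sigma_e})$ is the
quotient of $\Z$ by the numbers $\binom ek$, $0<k<e$. \qed

\section{The partition complex and the functor $\Theta$}

Order the set partitions of $\un n$ by coarsening, with least element $\hat0$ and
greatest element $\hat1$. Let $B_n$ be the complex spanned in degree $j$ by the
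chains $\hat0=\sigma_0<\dots<\sigma_j=\hat1$, with differential
$\sum_{0<i<j}(-1)^id_i$, where $d_i$ omits $\sigma_i$. Thus $B_1=K$. For $n\geq2$,
$B_n$ is a shift of the augmented chain complex of the nerve $\Pi_n$ of the poset
of partitions other than $\hat0$ and $\hat1$. For a complex $N$ of
$\Sigma_n$-modules put
$$\theta(N)=(N\ot B_n)_{\Sigma_n},\qquad\theta_i(N)=H_i(\theta(N)).$$

These complexes fit together in a bar construction. For a $\Gamma$-module $F$, let
$\Theta_j(F)$ be the colimit of $\crs_{S_0}F$ over the groupoid of strings
$S_0\to\dots\to S_j$ of non-bijective surjections in which $S_j$ is a point. The
differential is $\sum_{0\leq i<j}(-1)^id_i$, where $d_i$ omits $S_i$ and $d_0$ uses
the map $\crs_{S_0}F\to\crs_{S_1}F$. The functor $\Theta$ preserves colimits, and
$H_0\Theta(F)=\pi_0F$. For a complex $X$ we let $\Theta(X)$ be the total complex.
The cardinality $n\geq1$ of $S_0$ defines an increasing filtration of $\Theta(X)$
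with quotients $\theta(\crs_nX)$, which we call its {\it layers}.

\begin{Le}\label{theta}
{\rm i)} If $X$ is a complex of sums of modules $U(H)$, then $\Theta(X)\to\pi_0X$
is a quasi-isomorphism.

{\rm ii)} If all $\crs_nX$ are permutation complexes, then
$H_*\Theta(X)\cong\pi_*^{\cA}(X)$.

{\rm iii)} If $X$ and $X'$ are as in {\rm ii)} and vanish at $[0]$, then
$\Theta(X\ot X')$ is acyclic.
\end{Le}

\pf The complex $\Theta(U^{\ot n})$ is spanned by all chains
$\sigma_0<\dots<\sigma_j=\hat1$ of partitions of $\un n$. For $n\geq2$ it is a shift
of the augmented chain complex of the poset of partitions other than $\hat1$. This
poset has a least element, so the complex is $\Sigma_n$-contractible, and
$\Theta(U(H))=\Theta(U^{\ot n})_H$ is acyclic. The cases $n=0,1$ are immediate.
This proves i).

Let $Z\to X$ be an $\cA$-resolution. By Lemma \ref{perm} i), applied to its cone,
it induces $\crs_nZ\simeq\crs_nX$ for all $n$. Comparing layers gives ii).

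For iii), take such resolutions $Z$ and $Z'$ and discard their constant summands.
By (\ref{tensor}), the map $Z\ot Z'\to X\ot X'$ is again an equivariant homotopy
equivalence on each cross effect. The complex $Z\ot Z'$ consists of sums of
modules $U(H\times H')$ on at least two letters, so i) applies. \qed

\begin{Le}\label{detect}
Let $G\subset\Sigma_n$, and let $N$ be a complex of $G$-modules which is
$E$-contractible for each basic $E\subset G$. Then $\theta(\Ind_G^{\Sigma_n}N)$ is
acyclic.
\end{Le}

\pf By the double coset formula we may assume $G=\Sigma_n$. The case $n=1$ is
clear, so let $n\geq2$.

We first recall from \cite{ADL} why $\Pi_n^D$ is contractible when the $p$-group
$D$ is not an elementary abelian group acting freely. The subgroup $D_0$ generated
by the Frattini subgroup and the point stabilizers is normal and nontrivial. Its
orbits form a $D$-invariant partition $\nu\neq\hat0$. Let $\sigma\neq\hat1$ be
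$D$-invariant. Then $D_0$ is not transitive on the blocks of $\sigma$. Indeed, if
$D$ is transitive on them, a maximal subgroup containing one block stabilizer is
normal, so it contains all block stabilizers, and hence $D_0$. Thus
$\sigma\vee\nu\neq\hat1$. In particular $\nu\ne\hat1$, and
$\sigma\leq\sigma\vee\nu\geq\nu$ contracts $\Pi_n^D$.

Let $\cS$ consist of all basic subgroups of $\Sigma_n$, and write $Q(\cS)=Q(X)$. By
Lemma \ref{perm} iv) we have $N\simeq N\ot Q(X)$. Up to a shift, $B_n\ot Q(X)$ is
the augmented chain complex of the join $\Pi_n*EX$, where $EX$ is the standard
contractible complex with set of $k$-cells $X^{k+1}$. Let $P$ be the trivial group,
or a Sylow $p$-subgroup for a prime $p$ not invertible in $K$. For each
$D\subset P$, either $(EX)^D$ or $\Pi_n^D$ is contractible, according to whether
$D$ is basic or not. By the equivariant Whitehead theorem the join is
$P$-contractible. So $(N\ot Q(X)\ot B_n)_P$ is acyclic, and the transfer shows that
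the index $[\Sigma_n:P]$ annihilates $\theta_*(N)$. The greatest common divisor of
these indices is invertible in $K$. \qed

\section{Computation of the heights}

\begin{Pro}\label{height}
If $E(q,m)$ is basic, then $\theta(Q_{(q^m)})$ is $\hgt(q,m)$-connective. Its
homology in degree $\hgt(q,m)$ is free of rank $(m-1)!$ over $K$ if $q=1$, and over
$K/p$ if $q=p^a>1$.
\end{Pro}

\pf {\it The case $m=1$.} We use induction on $a$, starting from $\theta(Q_1)=K$.
Let $q=p^a>1$ and put
$$W=(Q_q\ot U^{\ot q})_{\Sigma_q},\qquad\text{so that}\qquad
\crs_nW=(Q_q\ot K[\Sur(\un q,\un n)])_{\Sigma_q}.$$
By Lemma \ref{theta} i), $\Theta(W)$ is acyclic. We compute its layers.

If $H\subset\Sigma_n$ fixes a proper nonempty subset $T$, then
$$(x_1,\dots,x_k;f)\mapsto(f^{-1}T,x_1,\dots,x_k;f)$$
defines an $H$-equivariant contraction of $\crs_nW$. Hence
$\crs_nW\simeq\crs_nW\ot Q_n$ by Lemma \ref{perm} iv).

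A $k$-tuple of subsets of $\un q$ is a map $\un q\to\{0,1\}^k$. So a basis of
$\crs_nW$ in degree $k$ consists of the $n$-tuples of nonempty multisets in
$\{0,1\}^k$, of total size $q$, such that no coordinate is constant on their union.
The stabilizers are Young subgroups. A tuple is fixed when its $n$ entries are
equal. The fixed tuples therefore span a subcomplex, which is $J_{q/n}$ if $n\mid q$
and zero otherwise. By Lemma \ref{local}, the $n$-th layer is acyclic unless
$n\mid q$, and then
$$\theta(\crs_nW)\simeq J_{q/n}\ot\theta(Q_n).$$

Let $\Theta'\subset\Theta(W)$ be the part with $n<q$. Since $J_1=K$, we get
$\theta_i(Q_q)\cong H_{i-1}(\Theta')$. By induction and Lemma \ref{J}, the layer of
$\Theta'$ with $n=p^{a-b}$, $1\leq b\leq a$, is $c_b$-connective, where
$$c_b=(a-b)(2p-1)+2p^b-2.$$
We have $c_1=a(2p-1)-1$ and $c_{b+1}-c_b=2p^b(p-1)-(2p-1)>0$. The highest of these
layers is the one with $b=1$. It follows that $\Theta'$ is $c_1$-connective and that
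$$H_{c_1}(\Theta')\cong H_{2p-2}(J_p)\ot\theta_{(a-1)(2p-1)}(Q_{q/p})\cong K/p.$$

{\it The step from $m$ to $m+1$.} Put
$W=\langle Q_{(q^m)}\rangle\ot\langle Q_q\rangle$. By Lemma \ref{theta} iii),
$\Theta(W)$ is acyclic. By (\ref{tensor}),
$$\crs_nW=\bigoplus Q_{T_1}\ot\cdots\ot Q_{T_m}\ot Q_{T'},$$
summed over the coverings of $\un n$ by $q$-element subsets $T_1,\dots,T_m,T'$ with
the $T_i$ pairwise disjoint. This is a sum of complexes induced from the
stabilizers of such coverings.

If $T'$ meets some $T_i$ and differs from it, the stabilizer preserves the proper
nonempty subset $T_i\cap T'$ of $T_i$, so the summand is contractible. The
coverings with $T'$ disjoint from all $T_i$ give $Q_{(q^{m+1})}$. For each $i$, the
coverings with $T'=T_i$ give $Q_{(q^m)}$ up to homotopy, because
$Q_q\ot Q_q\simeq Q_q$ by Lemma \ref{perm} iv). So only the layers $n=q(m+1)$ and
$n=qm$ have homology, and the connecting map is an isomorphism
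$$\theta_{i+1}(Q_{(q^{m+1})})\cong\theta_i(Q_{(q^m)})^{\oplus m}.$$
This completes the induction. \qed

\begin{Pro}\label{key}
Let $\cS$ be a set of basic subgroups of $\Sigma_n$, closed under conjugation and
subgroups. Let $h\leq\infty$ be the least height of a basic subgroup of $\Sigma_n$
outside $\cS$. Then $\theta(K_\la\ot Q(\cS))$ is $h$-connective for every partition
$\la$ of $n$. If $E(q,m)$ is a basic subgroup of $\Sigma_n$ outside $\cS$ of height
$h$, then $\theta_h(K_{(q^m)}\ot Q(\cS))\neq0$.
\end{Pro}

\pf We first study $Q_\la\ot Q(\cS)$. It is induced from the $\Sigma(\la)$-complex
$Q'\ot Q(\cS)$, where $Q'=\bigotimes_iQ_{\la_i}$. Let $E\subset\Sigma(\la)$ be basic.
If $E$ is intransitive on some block, then $Q'$ is $E$-contractible. Otherwise
$\la=(q^m)$ and $E$ is conjugate to $E(q,m)$. If $E\in\cS$, then $Q(\cS)$ is
$E$-contractible. By Lemma \ref{detect}, $\theta(Q_\la\ot Q(\cS))$ is therefore
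acyclic unless $\la=(q^m)$ with $E(q,m)$ basic and outside $\cS$.

In this remaining case $Q'\ot(Q(\cS)/K)$ is $E$-contractible for every basic
$E\subset\Sigma(\la)$. We only have to check this for $E$ conjugate to $E(q,m)$.
The stabilizers of $Q(\cS)/K$ in $E$ belong to $\cS$, so they are proper subgroups
of $E$. They are then intransitive on the blocks, and Lemma \ref{perm} ii) applies.
Lemma \ref{detect} now gives $\theta_*(Q_\la\ot Q(\cS))\cong\theta_*(Q_\la)$. By
Proposition \ref{height}, $\theta(Q_\la\ot Q(\cS))$ is $h$-connective in all cases.

Consider the sequence, split in each degree,
$$0\to K_\la\ot Q(\cS)\to Q_\la\ot Q(\cS)\to(Q_\la/K_\la)\ot Q(\cS)\to0.$$
By descending induction on the number of parts of $\la$, the functor $\theta$ takes
the last term to an $(h+1)$-connective complex. So it takes the first term to an
$h$-connective complex, and $\theta_h(K_\la\ot Q(\cS))$ maps onto
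$\theta_h(Q_\la\ot Q(\cS))$. In the case of the last assertion, this module is
nonzero by Proposition \ref{height}. \qed

\section{Andr\'e-Quillen homology of flat algebras}

By definition \cite{A,Q}, $\D_*(A,M)$ is the homology of
$\Omega^1_{P_*}\ot_{P_*}M$, where $P_*\to A$ is a simplicial resolution by
polynomial $K$-algebras. On $\cL(A,M)$, a pointed map acts by multiplying the
tensor factors in each of its fibres. The module $\pi_0\cL(A,M)$ is the cokernel of
the Hochschild boundary $M\ot A\ot A\to M\ot A$, that is, $\Omega^1_A\ot_AM$. The
next lemma adapts the argument of \cite{P}.

\begin{Le}\label{res}
There are a complex $X$ of sums of modules $\Gamma(\la)$ and a map $X\to\cL(A,M)$,
both natural in $(A,M)$, such that $H_*(\pi_0X)\cong\D_*(A,M)$. If $A$ is flat over
$K$, this map is an $\cA$-equivalence. Hence
$\pi_*^{\cA}(\cL(A,M))\cong\pi_*^{\cY}(\cL(A,M))\cong\D_*(A,M)$ for flat $A$.
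\end{Le}

\pf Take the standard functorial resolution $P_*$, and let $M_{k,*}$ be the
standard functorial free resolution of $M$ over $P_k$. Let $X$ be the total complex
of $\cL(P_k,M_{k,l})$. For a polynomial algebra $P$, the $\Gamma$-module $\cL(P,P)$
is the symmetric algebra on a sum of copies of $\Gamma^1$, and so it is a sum of
modules $\Gamma(\la)$. Since $\Omega^1_{P_k}$ is free, $\pi_0X$ is quasi-isomorphic
to $\Omega^1_{P_*}\ot_{P_*}M$. Since $P_k^{\ot n}$ is a permutation module, the
functor $(-\ot P_k^{\ot n})^H$ is exact. Thus $X\to\cL(P_*,M)$ is an
$\cA$-equivalence.

The functor $T(V)=(M\ot V^{\ot n})^H$ on $K$-modules commutes with filtered
colimits, as does the standard free simplicial resolution $L_*V$. For free $V$, the
map $L_*V\to V$ is a simplicial homotopy equivalence, so $T(L_*V)\to T(V)$ is a
quasi-isomorphism. By Lazard's theorem the same holds for flat $V$. By the Dold-Kan
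correspondence, the simplicial modules $P_*$ and $L_*A$ are homotopy equivalent
over $A$. So $T(P_*)\to T(A)$ is a quasi-isomorphism when $A$ is flat. \qed

For arbitrary $A$ the lemma still gives a natural map
$\kappa_i\colon\D_i(A,M)\to\pi_i^{\cY}(\cL(A,M))$.

\begin{Pro}\label{flat}
Let $K$ and $A$ be Noetherian. If $\kappa_1$ and $\kappa_2$ are bijective whenever
$M$ is a residue field of $A$, then $A$ is flat over $K$.
\end{Pro}

\pf Let $k$ be the residue field at a prime $\mathfrak q$ of $A$. Put
$\bar A=k\ot A$ and $B=k\ot P_*$. Adjoin variables to $B$ in simplicial degrees
$\geq2$ to obtain a resolution $B'$ of $\bar A$ over $k$. Let $\cL_k$ be Loday's
functor over $k$. Then $\cL(A,k)=\cL_k(\bar A,k)$, and
$\cL_k(B',k)\to\cL_k(\bar A,k)$ is an $\cA$-equivalence by the preceding proof. Each
$\cL_k(B'_j,k)$ has the form $\cL(P,k)$ with $P$ polynomial over $K$, so it is
$\pi_*^{\cY}$-acyclic. Hence $\kappa_*$ is induced by the inclusion
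$\Omega^1_{B/k}\ot_Bk\to\Omega^1_{B'/k}\ot_{B'}k$. Its cokernel is $I/I^2$, where $I$
is the augmentation ideal of $k\ot_BB'$. The hypothesis gives $\pi_2(I/I^2)=0$.

Since $I$ vanishes in degrees $<2$, the module $\pi_2(I^2)$ is a quotient of
$\pi_2(I\ot_kI)=0$. So $\pi_2(I)=0$. On the other hand $I\cong k\ot_B(B'/B)$, and the
lowest homotopy group of $B'/B$ is $\pi_2(B'/B)\cong\pi_1B=\Tor_1^K(k,A)$. Therefore
$$0=k\ot_{\bar A}\Tor_1^K(k,A)\cong k\ot_A\Tor_1^K(k_0,A),$$
where $k_0$ is the residue field of $K$ below $\mathfrak q$. The
$A_{\mathfrak q}$-module $\Tor_1^K(k_0,A_{\mathfrak q})$ is finitely generated, so it
vanishes by Nakayama's lemma. The local criterion for flatness shows that
$A_{\mathfrak q}$ is flat over $K$. \qed

\section{Comparison of the relative derived functors}

\begin{Pro}\label{comp}
Let $\cG$ be admissible and put $h=h(\cG)$.

{\rm i)} If $X$ is a complex of sums of modules $U(\la)$, then
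$\pi_i^{\cG}(X)\to H_i(\pi_0X)$ is bijective for $i<h-1$ and surjective for $i=h-1$.

{\rm ii)} If $E(q,m)$ is basic of height $h$ and is not involved in $\cG$, then
$\pi_{h-1}^{\cG}(U(q^m))\neq0$.
\end{Pro}

\pf Let $Z\to X$ be a $\cG$-resolution with cone $C$. By Lemma \ref{theta} i),
$\Theta(C)$ is quasi-isomorphic to the cone of $\pi_0Z\to\pi_0X$. Let $\cS_n$ be the
set of basic subgroups of $\Sigma_n$ involved in $\cG$.

We claim that $\crs_nC$ is $E$-contractible for every $E\in\cS_n$. It is a
permutation complex, and $(\crs_nC)^H$ is acyclic for $H\in\cG$. In case a), all
subgroups of $E$ lie in $\cG$, so Lemma \ref{perm} i) applies. In case b), $E$ is
contained in a Young subgroup $H\in\cG$. By Lemma \ref{stab} the stabilizers of
$\crs_nC$ in $H$ are Young subgroups of $H$. They lie in $\cG$, and we apply Lemma
\ref{perm} i) to $H$. The claim follows, and Lemma \ref{perm} iv) gives
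$\crs_nC\simeq\crs_nC\ot Q(\cS_n)$.

Now let $E\subset\Sigma_n$ be any basic group. By Lemma \ref{stab}, the stabilizers
of $\crs_nZ$ in $E$ lie in $\cS_n$. So $\crs_nZ\ot Q(\cS_n)$ is $E$-contractible, and
$\theta$ takes it to an acyclic complex by Lemma \ref{detect}. We conclude that
\begin{equation}\label{layer}
\theta_*(\crs_nC)\cong\theta_*(\crs_nX\ot Q(\cS_n)).
\end{equation}
The terms of $\crs_nX$ are sums of modules $K_\la$. By Proposition \ref{key}, every
layer of $\Theta(C)$ is $h$-connective. This proves i).

For ii) take $X=U(q^m)$. By (\ref{layer}) the layers with $n>qm$ are acyclic. As the
lower layers are $h$-connective, $H_h\Theta(C)$ maps onto
$\theta_h(K_{(q^m)}\ot Q(\cS_{qm}))$, which is nonzero by Proposition \ref{key}.
Since $qm\geq2$, we have $\pi_0X=0$. Hence
$H_h\Theta(C)\cong\pi_{h-1}^{\cG}(X)$. \qed

We can now prove the main theorem.

\begin{Th}\label{main}
Let $K$ be a nonzero commutative ring, let $\cG$ be an admissible class, and put
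$h=h(\cG)$. For every flat commutative $K$-algebra $A$ and every $A$-module $M$, the
natural map
$$\pi_i^{\cG}(\cL(A,M))\longrightarrow\pi_i^{\cA}(\cL(A,M))\cong\D_i(A,M)$$
is bijective for $i<h-1$ and surjective for $i=h-1$. If $h$ is finite, then in
degree $h-1$ it fails to be injective for some polynomial algebra $A$ and $M=K$.

In particular, for the class $\cE$ of basic groups, and for every class containing
it,
$$\D_i(A,M)\cong\pi_i^{\cG}(\cL(A,M))\quad\text{for all } i\geq0.$$
\end{Th}

\pf Apply Proposition \ref{comp} i) to the complex $X$ of Lemma \ref{res}. For the
failure of injectivity, choose $E(q,m)$ as in Proposition \ref{comp} ii). Let
$A=K[x_1,\dots,x_m]$, with the $x_j$ acting on $M=K$ by zero. Then $\cL(A,K)$ is the
symmetric algebra on $U^{\oplus m}$, and it has $U(q^m)$ as a direct summand. On this
summand $\pi_{h-1}^{\cG}$ is nonzero, while $\pi^{\cA}_*$ vanishes. \qed

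The class $\cE$ is minimal even if we do not assume admissibility.

\begin{Co}\label{minimal}
Let $\cG$ be closed under subgroups and under restriction to invariant subsets. The
map $\pi_*^{\cG}(\cL(A,M))\to\D_*(A,M)$ is bijective for all flat $A$ and all $M$ if
and only if $\cG\supset\cE$.
\end{Co}

\pf Suppose that $\cG\not\supset\cE$. Let $n$ be the least number of letters of a
basic group outside $\cG$, and let $E(q,m)\notin\cG$ have least height among those on
$n$ letters. It is enough to show that $\pi_*^{\cG}(X)\neq0$ for $X=U(q^m)$.

By the hypothesis on $\cG$, resolutions may be built from the modules $U(H)$,
$H\in\cG$. As $\crs_kX=0$ for $k>n$, we can build a resolution $Z\to X$ using only
groups on at most $n$ letters. Let $C$ be its cone. The layers of $\Theta(C)$ with
$k>n$ vanish, and those with $k<n$ are acyclic by Lemmas \ref{perm} i) and
\ref{detect}. The stabilizers of $\crs_nZ$ belong to $\cG$. So the proof of
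(\ref{layer}) applies, with $\cS_n$ the set of basic subgroups of $\Sigma_n$ that lie
in $\cG$. By Proposition \ref{key} the $n$-th layer is not acyclic. \qed

For $n\geq1$ let $\cY_n$ be the class of Young subgroups on at most $n$ letters. The
modules $\pi_*^{\cY_n}(F)$ depend only on the restriction of $F$ to $[0],\dots,[n]$.
Recall that
$$N(i)=\max\{qm:\ E(q,m)\text{ is basic and }\hgt(q,m)\leq i\}.$$
Replacing $m$ by $m+1$ shows that $N$ is strictly increasing.

\begin{Co}\label{arity}
Fix $i\geq0$. The map $\pi_i^{\cY_n}(\cL(A,M))\to\D_i(A,M)$ is bijective for all flat
$A$ and all $M$ if and only if $n\geq N(i+1)$. It is surjective for all flat $A$ and
all $M$ if and only if $n\geq N(i)$.
\end{Co}

\pf We have $h(\cY_n)>j$ exactly when $n\geq N(j)$. So Theorem \ref{main} settles all
cases with $n\geq N(i)$. Let $n<N(i)$. Choose $E(q,m)$ of height $i$ with $qm=N(i)$.
No basic group on this number of letters has smaller height. Let $A=K\oplus V$ with
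$V=K^m$ and $V^2=0$. Then $\cL(A,K)=\bigoplus_k\langle V^{\ot k}\rangle$ has the
summand $\langle K_{(q^m)}\rangle$. This summand vanishes on $[0],\dots,[n]$, so
$\pi_i^{\cY_n}$ vanishes on it. But
$\pi_i^{\cA}\langle K_{(q^m)}\rangle\cong\theta_i(K_{(q^m)})$ by Lemma \ref{theta} ii),
and this is nonzero by Proposition \ref{key} with $\cS=\emptyset$. \qed

Let $\cF_i$ be the finite set of partitions obtained, by splitting and deleting
parts, from the partitions $(q^m)$ with $E(q,m)$ basic of height at most $i$. Put
$D^\la(A)=\bigotimes_jD^{\la_j}(A)$.

\begin{Co}\label{finite}
For flat $A$ and arbitrary $M$, the modules $\D_*(A,M)$ are the homology of a complex,
natural in $(A,M)$, whose term in degree $i$ is a finite direct sum of modules
$M\ot D^\la(A)$ with $\la\in\cF_i$. In particular $s(\la)\leq N(i)$.
\end{Co}

\pf First let $K$ be a subring of $\mathbb Q$. We construct a complex of functors
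$R_*\to R_{-1}=\pi_0$ on $\Gamma$-modules which is exact on every $\Gamma(\mu)$, and in
which $R_i$ is a finite sum of functors $\Hom(\Gamma(\la),-)$ with $\la\in\cF_i$. Put
$R_0(F)=F([1])$. Suppose that $R_{i-1}\to\dots\to R_{-1}\to0$ has been constructed and
is exact on every $\Gamma(\mu)$. For each $\la\in\cF_i$ choose finitely many generators
of the kernel of $R_{i-1}(\Gamma(\la))\to R_{i-2}(\Gamma(\la))$. By the Yoneda lemma they
define a map $R_i\to R_{i-1}$, and the extended sequence is exact on $\Gamma(\la)$ for
$\la\in\cF_i$.

For arbitrary $\mu$, take an $\cF_i$-resolution $Z\to\Gamma(\mu)$. The two spectral
sequences of the double complex $R_j(Z_k)$, $0\leq j\leq i$, give
$$H_{i-1}(R_*(\Gamma(\mu)))\cong\pi_{i-1}^{\cF_i}(\Gamma(\mu)).$$
Since $h(\cF_i)\geq i+1$, Proposition \ref{comp} i) shows that the right side is
$\pi_0\Gamma(\mu)$ for $i=1$ and zero for $i>1$. This completes the induction.

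For general $K$, use the complex $R_*$ over the ring obtained from $\Z$ by inverting
the primes that are invertible in $K$. It stays exact on the $\Gamma(\mu)$ after
extension of scalars, because invariants of permutation modules are free and commute
with this extension. With $X$ as in Lemma \ref{res}, both maps
$R_*(\cL(A,M))\leftarrow R_*(X)\to\pi_0X$ are then quasi-isomorphisms. Finally,
$(M\ot A^{\ot s(\la)})^{\Sigma(\la)}\cong M\ot D^\la(A)$ holds when $A$ is free as a
module, and hence when $A$ is flat. \qed

\noindent{\bf Remarks}. i) The bound $N(i)$ in Corollary \ref{finite} is optimal. Let
$K$ be an infinite field, and suppose that $\D_i(A,M)$ is naturally a subquotient of a
sum of functors $M\ot A^{\ot k}$ with $k\leq n$. By the proof of Corollary
\ref{arity}, the action of $K^\times$ on $V$ induces the character
$c\mapsto c^{N(i)}$ on a nonzero summand of $\D_i(K\oplus V,K)$. Hence $n\geq N(i)$. In
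characteristic $p$ we have
$$N(i)=\max_{a\geq0}\ p^a\,(i+1-a(2p-1)).$$
This exceeds $i+1$ for $i\geq6$ if $p=2$, and for $i\geq2p+1$ if $p$ is odd. In these
degrees no natural subquotient of the Hochschild chains $M\ot A^{\ot(i+1)}$ can give
$\D_i$. This obstruction can also be read off from \cite{G,AB}.

\smallskip
ii) For the class of trivial groups over a field of characteristic $p$ we have
$h=2p-1$. So Gamma homology agrees with Andr\'e-Quillen homology in degrees $<2p-2$,
and not in degree $2p-2$. This case also follows from the computation of the Gamma
homology of polynomial algebras in \cite{RR}.

\smallskip
iii) The map $X\to\cL(P_*,M)$ in Lemma \ref{res} is always an $\cA$-equivalence.
Therefore Theorem \ref{main} holds for every commutative $K$-algebra $A$, flat or not,
once $\cL(A,M)$ is replaced by the complex $\cL(P_*,M)$.

\end{document}
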